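\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\f}{\mathfrak f}
\newcommand{\n}{\mathfrak n}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ga}[1]{[\![#1]\!]}
\newcommand{\ulim}{\lim\nolimits_{\mathcal U}}
\newcommand{\var}{\textnormal{var}}
\newcommand{\Hol}{\textnormal{H\"ol}}

\begin{document}

\title{Local isomorphisms between non-geometric and geometric rough paths}
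\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boedihardjo and Chevyrev identified branched rough paths over $\R^d$ with geometric rough paths of mixed regularity. We determine exactly when such an identification exists. The rough paths over a graded Hopf algebra admit a bijection, local in time, onto a space of geometric rough paths if and only if the truncated Lie algebra is free. No continuity, measurability or invariance of the bijection is assumed. The result holds in $p$-variation and in H\"older regularity, integer $p$ included. Multi-index rough paths over $\R^d$ turn out to be geometric precisely for $p<4$ if $d\geq2$, and for $p<5$ if $d=1$.

We also extend the branched isomorphism to every Banach space, with constants depending only on $p$. This gives uniqueness of the branched signature in infinite dimensions and, for separable spaces with the approximation property, a Fourier transform which determines its law.
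\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To solve an equation
\begin{equation}\label{eq:RDE}
\mathrm dY_t=\sum_{i=1}^d f_i(Y_t)\,\mathrm dX^i_t
\end{equation}
driven by a path of finite $p$-variation with $p\geq2$, one has to supplement $X$ with higher order data. These data are indexed by words in the geometric theory of Lyons~\cite{Lyo98} and by trees in the branched theory of Gubinelli~\cite{Gub10}. When $Y$ is scalar, multi-indices suffice~\cite{Lin23,BBH25}. In each case the enhanced path lives in the group attached to a graded Hopf algebra. Since most tools have been developed for the geometric theory, one would like to know which of the others reduce to it.

Lejay--Victoir~\cite{LV06} gave such a reduction for $p\in(2,3)$. Hairer--Kelly~\cite{HK15} treated branched rough paths of any regularity, at the price of the arbitrary choices in the Lyons--Victoir extension~\cite{LV07}. Boedihardjo--Chevyrev~\cite{BC19} dispensed with this extension. Using the theorem of Foissy~\cite{Foi02} and Chapoton~\cite{Cha10} that the Grossman--Larson algebra is free, they identified branched $p$-rough paths over $\R^d$ with weakly geometric $\Pi$-rough paths in the sense of~\cite{Gyu16}. Bellingeri--Ferrucci--Tapia~\cite{BFT26} then constructed an explicit isomorphism which is natural in the underlying vector space and applies to every cofree commutative Hopf algebra. The isomorphisms of~\cite{BC19,BFT26} are finite-dimensional, and they use freeness as a sufficient condition.

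For necessity to be a meaningful question, some restriction on the isomorphism is needed. Indeed, for non-integer $p$, the $1/p$-H\"older rough paths over any Hopf algebra form a space homeomorphic to a product of H\"older spaces~\cite{TZ20,BZ22}, whatever the Lie bracket. We ask only that the isomorphism be \emph{local}: the increments of the output in a time interval should be determined by those of the input in that interval.

Our main result, Theorem~\ref{thm:main}, is that a local bijection onto a space of weakly geometric $\Pi$-rough paths exists if and only if the truncated Lie algebra is free. Freeness is necessary even if one only wants to encode rough paths as geometric ones and decode them again by local maps. These maps need not be continuous, measurable, or compatible with any symmetry. It follows that
\begin{enumerate}[label=(\alph*)]
\item (Remark~\ref{rem:optimal}) the number and regularity of the rough components added in~\cite{BC19} are optimal,
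\item (Corollary~\ref{cor:nolift}) for $p\geq2$ there is no local way to lift paths in $\R^2$ to rough paths,
\item (Theorem~\ref{thm:multi}) multi-index rough paths cease to be geometric exactly at $p=4$ if $d\geq2$, and at $p=5$ if $d=1$.
\end{enumerate}
The proof also shows that, for non-integer $p$, every map which commutes with restriction and rescaling is induced by a Lie algebra morphism (Corollary~\ref{cor:covariant}).

The closest earlier result in this direction is due to Chevyrev--Ferrucci~\cite{CF26}, whose notion of locality we use. They show that planar $\frac12$-H\"older paths carry no L\'evy area which is both local and homogeneous, and none which is invariant under time translations. For rough path lifts, Corollary~\ref{cor:nolift} removes the homogeneity assumption. Their theorem also covers areas which are merely bounded, and so is not contained in ours.

Our argument differentiates an arbitrary local map at a typical time. It is modelled on Pansu's theorem~\cite{Pan89} that Lipschitz maps of Carnot groups have group morphisms as derivatives, but here the required bounds have to be extracted from locality itself. Relations of degree exactly $p$ are invisible to the derivative and need a separate argument.

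The second contribution of the article concerns infinite dimensions. It was anticipated in~\cite[Rem.~1.1]{BC19} that the isomorphism and the uniqueness of signatures extend to the Banach space setting of Cass--Weidner~\cite{CW16}. We prove both statements, the first with constants independent of the space (Theorem~\ref{thm:Banach} and Corollary~\ref{cor:unique}). We also obtain the Fourier transform left open in the same remark, for separable spaces with the approximation property (Corollary~\ref{cor:Fourier}). This part is short once the generators are chosen compatibly with the symmetric groups, an idea already present in~\cite{Cha10,BFT26}.

\begin{remark}
The necessity of freeness is proved for finite-dimensional Lie algebras and for maps defined on all rough paths. We make no claim about maps defined only almost surely, for which see~\cite{CF26}.
\end{remark}

Section~\ref{sec:prelims} fixes the setting. In Section~\ref{sec:local} we differentiate local maps, and in Section~\ref{sec:main} we deduce the main theorem. Section~\ref{sec:Banach} treats Banach spaces and can be read independently. The example of multi-indices is worked out in Section~\ref{sec:example}.

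\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
We write $N=\lfloor p\rfloor$, where $p\geq1$, and $\triangle=\{(s,t):0\leq s\leq t\leq1\}$. The Lebesgue measure of $J\subset[0,1]$ is $|J|$. For $t$ not a dyadic rational, $J_n(t)$ is the dyadic interval of length $2^{-n}$ containing $t$.

\subsection{Rough paths in a graded Lie algebra}
By a \emph{graded Lie algebra} we mean a finite-dimensional real Lie algebra
\[
\g=\bigoplus_{0<\alpha\leq1}\g_\alpha\;,\qquad[\g_\alpha,\g_\beta]\subset\g_{\alpha+\beta}\;,
\]
where $\g_\alpha=0$ for $\alpha>1$. We call $\alpha$ the \emph{weight}. The subspace $\g_1$ is central. We set $\g_<=\bigoplus_{\alpha<1}\g_\alpha$ and let $\g^\circ=\g_<+[\g,\g]$ be the subalgebra it generates.

The Baker--Campbell--Hausdorff product $x\cdot y$ makes $\g$ a group with unit $0$, in which the $m$-th power of $x$ is $mx$. The dilations $\delta_\lambda x=\sum_\alpha\lambda^\alpha x_\alpha$ are automorphisms. Fix a basis of homogeneous vectors, let $|\cdot|$ be the corresponding supremum norm, and put
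\[
\ga x=\max_\alpha|x_\alpha|^{1/\alpha}\;.
\]
Then $\ga{\delta_\lambda x}=\lambda\ga x$. By homogeneity and compactness there is $K\geq1$ such that
\begin{equation}\label{eq:K}
\ga{x_1\cdot x_2\cdot x_3\cdot x_4}\leq K\big(\ga{x_1}+\ga{x_2}+\ga{x_3}+\ga{x_4}\big)\;.
\end{equation}

A \emph{path} is a continuous map $X:\triangle\to\g$ with $X_{s,u}\cdot X_{u,t}=X_{s,t}$. We call $X_{0,1}$ its total increment. With $\PP$ ranging over partitions of $[0,1]$, set
\[
\|X\|_{\var}=\sup_\PP\sum_{[s,t]\in\PP}\ga{X_{s,t}}\;,\qquad
\|X\|_{\Hol}=\sup_{s<t}\frac{\ga{X_{s,t}}}{t-s}\;,
\]
so that $\|X\|_{\var}\leq\|X\|_{\Hol}$.

\begin{definition}
Let $\|\cdot\|$ stand for either $\|\cdot\|_{\var}$ or $\|\cdot\|_{\Hol}$, the same choice being made throughout. The space of rough paths $\Omega(\g)$ is the set of paths with $\|X\|<\infty$.
\end{definition}

The space $\Omega(\g)$ is stable under finite concatenation, and time reversal preserves $\|\cdot\|$. It contains the constant path $0$ and the lines $(L_x)_{s,t}=(t-s)x$, for which $\|L_x\|=\ga x$.

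Consider a connected graded cocommutative Hopf algebra with finite-dimensional components. Let $\g$ be its Lie algebra of primitive elements modulo degrees above $p$, and give degree $n$ the weight $n/p$. The logarithm identifies the $p$-rough paths, respectively the $1/p$-H\"older rough paths, over this Hopf algebra with $\Omega(\g)$. The Grossman--Larson algebra gives branched rough paths.

\subsection{Free algebras}
For a finite-dimensional graded space $W=\bigoplus_{0<\alpha\leq1}W_\alpha$, let $\f(W)$ be the free Lie algebra on $W$ modulo all weights above $1$. We call $\g$ \emph{free} if it is isomorphic, as a graded Lie algebra, to some $\f(W)$. The space $\Omega(\f(W))$ consists of the weakly geometric $\Pi$-rough paths over $W$, where $\Pi$ lists the numbers $1/\alpha$ with $W_\alpha\neq0$. Note that $\f(W)^\circ=\f(W_<)$.

\begin{lemma}\label{lem:retract}
Suppose there are graded morphisms $\iota:\g^\circ\to\f(W)^\circ$ and $\kappa:\f(W)^\circ\to\g^\circ$ with $\kappa\iota=\mathrm{id}$. Then $\g$ is free.
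\end{lemma}

\begin{proof}
Let $U$ be a graded complement of $[\g,\g]$ in $\g$. The natural morphism $\pi:\f(U)\to\g$ is onto, and it maps $\f(U_<)$ onto $\g^\circ$. Its kernel lies in the derived algebra of $\f(U)$, which is also that of $\f(U_<)$.

By freeness, $\kappa=\pi\tilde\kappa$ for a graded morphism $\tilde\kappa:\f(W_<)\to\f(U_<)$. The endomorphism $\theta=\tilde\kappa\iota\pi$ of $\f(U_<)$ satisfies $\pi\theta=\pi$, so it is the identity modulo the derived algebra. By nilpotency $\theta$ is onto, hence injective. As $\theta$ vanishes on $\ker\pi$, this kernel is zero.
\end{proof}

\section{Local maps}\label{sec:local}

\begin{definition}
A map $\Phi:\Omega(\g)\to\Omega(\h)$ is \emph{local} if, for every interval $J\subset[0,1]$, the increments $(\Phi X)_{s,t}$ with $s,t\in J$ depend only on the increments $X_{s,t}$ with $s,t\in J$.
\end{definition}

We fix a local map $\Phi$ for the whole section. For a non-degenerate interval $J=[s,t]$, define the rescaled restriction $X^J\in\Omega(\g)$ by
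\[
X^J_{u,v}=\delta_{1/|J|}X_{s+u|J|,\,s+v|J|}\;.
\]
For either choice of $\|\cdot\|$, and any family of intervals with disjoint interiors,
\begin{equation}\label{eq:superadd}
\sum_J|J|\,\|X^J\|\leq\|X\|\;.
\end{equation}
Since $X\mapsto X^J$ is onto and $\Phi$ is local, the formula $\Phi_J(X^J)=(\Phi X)^J$ defines a local map $\Phi_J:\Omega(\g)\to\Omega(\h)$. For a composition of local maps we have $(\Theta\Phi)_J=\Theta_J\Phi_J$.

\subsection{Automatic bounds}
Write $J^+=J+|J|$. Call a finite or countable family $\JJ$ of intervals \emph{separated} if the intervals $J$ and $J^+$, $J\in\JJ$, lie in $[0,1]$ and have pairwise disjoint interiors.

\begin{lemma}\label{lem:glue}
Let $\JJ$ be separated. For $J\in\JJ$, let $X_J,Y_J\in\Omega(\g)$ have norm at most $M$ and equal total increments. Then there is $X\in\Omega(\g)$ with $\|X\|\leq KM$ such that $X^J=X_J$, such that $X^{J^+}$ is the time reversal of $Y_J$, and such that $X_{0,t}=0$ for $t$ outside all of these intervals.
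\end{lemma}

\begin{proof}
The prescription places a loop based at $0$ on each $J\cup J^+$. On this loop $\ga{X_{0,t}}\leq M|J|$, so $X$ is continuous. Complete loops do not contribute to increments. Hence $X_{s,t}$ is a product of at most four increments over non-overlapping subintervals of $[s,t]$, each contained in some $J$ or $J^+$. For both norms the bound now follows from~\eqref{eq:K}.
\end{proof}

For $M>0$ set
\[
b_M(J)=\sup_{\|X\|\leq M}\|\Phi_JX\|\in[0,\infty]\;,\qquad b^*_M(t)=\limsup_{n\to\infty}b_M(J_n(t))\;.
\]
The functions $b_M(J_n(\cdot))$ are step functions, so $b^*_M$ is measurable whatever $\Phi$ may be. The next proof is a gliding hump argument.

\begin{lemma}\label{lem:bounded}
For every $M$, the function $b^*_M$ is finite almost everywhere.
\end{lemma}

\begin{proof}
Suppose that $E=\{b^*_M=\infty\}$ has positive measure. Choose disjoint open intervals $U_1,U_2,\ldots\subset[0,1]$ with $m_k=|E\cap U_k|>0$. Every point of $E\cap U_k$ lies in a dyadic interval $J$ with $b_M(J)>1/m_k$ whose concentric triple $3J$ is contained in $U_k$. By Vitali's covering lemma there is a family $\JJ_k$ of such intervals, with disjoint triples, for which $\sum_{J\in\JJ_k}|J|\geq m_k/15$.

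For $J\in\JJ_k$ choose $X_J$ with $\|X_J\|\leq M$ and $\|\Phi_JX_J\|>1/m_k$. The family $\bigcup_k\JJ_k$ is separated, so Lemma~\ref{lem:glue} with $Y_J=X_J$ gives one rough path $X$ with $X^J=X_J$ for all of these $J$. By~\eqref{eq:superadd}, $\|\Phi X\|\geq\sum_k1/15=\infty$, a contradiction.
\end{proof}

We show next that on most small intervals the total increment of the output, below weight one, almost depends only on the total increment of the input. For a coordinate functional $\ell$ of $\h$, set
\[
e_{M,\ell}(J)=\sup\Big\{\ell\big((\Phi_JX)_{0,1}-(\Phi_JX')_{0,1}\big):\|X\|,\|X'\|\leq M,\ X_{0,1}=X'_{0,1}\Big\}\;.
\]
By symmetry in $X$ and $X'$, this is also the supremum of the absolute values.

\begin{lemma}\label{lem:flat}
If $\ell$ has weight $\beta<1$, then $e_{M,\ell}(J_n(\cdot))\to0$ in measure as $n\to\infty$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. Fix $k\geq1$ and a dyadic interval $I$ of length $2^{k-n}$ for which $b=b_{KM}(I)$ is finite. Number from the left its $2^k$ dyadic subintervals of length $2^{-n}$. Let $\JJ$ consist of either the odd-numbered or the even-numbered ones, the last subinterval being excluded.

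For $J\in\JJ$ take a pair $X_J,X'_J$ as in the definition of $e_{M,\ell}(J)$. Apply Lemma~\ref{lem:glue} inside $I$, first to the pairs $(X_J,X_J)$ and then to the pairs $(X'_J,X_J)$. We obtain paths $X,X'$ with $\|X^I\|,\|(X')^I\|\leq KM$. Their rescaled restrictions to $J\in\JJ$ are $X_J$ and $X'_J$, and their increments agree on each of the other subintervals.

For each of the $2^k$ subintervals put $y_J=(\Phi X)^J_{0,1}$ and $y'_J=(\Phi X')^J_{0,1}$. By locality, $y_J=y'_J$ unless $J\in\JJ$. Each $y_J$, and also the ordered product $\prod_Jy_J$, is the image under $\delta_{2^k}$ of an increment of $(\Phi X)^I$. All of these elements therefore satisfy $\ga{\cdot}\leq2^kb$, and the same holds with primes.

By the Baker--Campbell--Hausdorff formula, $\ell(\prod_Jy_J)-\sum_J\ell(y_J)$ is a polynomial in the coordinates of the $y_J$ of weight less than $\beta$. Hence
\[
\sum_{J\in\JJ}\ell(y_J-y'_J)\leq2(2^kb)^\beta+C(k,b)\,r(I)\;.
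\]
Here $C(k,b)<\infty$ is non-decreasing in $b$, and $r(I)$ is the maximum of $e_{M,\ell'}(J)$ over the subintervals $J$ and the coordinates $\ell'$ of weight less than $\beta$, or zero if there are no such coordinates. Taking the supremum over the pairs and adding the two choices of $\JJ$, we find
\[
2^{-k}\sum_{J\subset I}\min\{1,e_{M,\ell}(J)\}\leq\min\big\{1,\ 2^{-k}+4\cdot2^{k(\beta-1)}b^\beta+C(k,b)\,r(I)\big\}\;.
\]
If $b=\infty$ we use the bound $1$.

For fixed $k$, the induction hypothesis gives $r(J_{n-k}(\cdot))\to0$ in measure. We average over $I$ and use Lemma~\ref{lem:bounded} and Fatou's lemma to obtain
\[
\limsup_{n\to\infty}\int_0^1\min\{1,e_{M,\ell}(J_n(t))\}\,\mathrm dt
\leq\int_0^1\min\big\{1,\ 2^{-k}+4\cdot2^{k(\beta-1)}b^*_{KM}(t)^\beta\big\}\,\mathrm dt\;.
\]
Since $\beta<1$, the right-hand side tends to zero as $k\to\infty$.
\end{proof}

\subsection{The tangent morphism}
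We say that a time $t$ and a sequence $n_i\to\infty$ are \emph{good} for $\Phi$ if
\[
b^*_M(t)<\infty\qquad\text{and}\qquad\lim_{i\to\infty}e_{M,\ell}(J_{n_i-k}(t))=0
\]
for all $M>0$, all integers $k\geq0$ and all $\ell$ of weight less than $1$. It suffices to consider integer $M$, and convergence in measure implies almost everywhere convergence along a subsequence. Lemmas~\ref{lem:bounded} and~\ref{lem:flat} and a diagonal argument therefore give a pair which is good simultaneously for any finite number of local maps.

Fix a good pair and write $\Phi_i=\Phi_{J_{n_i}(t)}$. Fix also a non-principal ultrafilter $\mathcal U$ on the integers $i\geq1$. Call a sequence $(X_i)$ of rough paths bounded if $\sup_i\|X_i\|<\infty$. In that case $(\Phi_iX_i)$ is bounded too, and we may define
\[
z=\ulim(\Phi_i0)_{0,1}\;,\qquad D\big((X_i)\big)=\ulim(\Phi_iX_i)_{0,1}\cdot(-z)\in\h\;.
\]
For a single path $X$, we write $D(X)$ for the value on the constant sequence. The map $D$ has two basic properties.
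\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $\ulim\|X_i\|<M$, then $|D((X_i))|$ is bounded in terms of $b^*_M(t)$ alone.
\item\label{D2} Let $X_i$ be constant on $[s,1]$ and $Y_i$ be constant on $[0,s]$. If $Z_i$ follows $X_i$ on $[0,s]$ and $Y_i$ on $[s,1]$, then $D((Z_i))=D((X_i))\cdot D((Y_i))$.
\end{enumerate}
The first is clear. For the second, locality shows that the total increments of $\Phi_iZ_i$, $\Phi_iX_i$, $\Phi_i0$ and $\Phi_iY_i$ have the form $x\cdot y$, $x\cdot v$, $u\cdot v$ and $u\cdot y$ respectively, and $x\cdot y=(x\cdot v)\cdot(u\cdot v)^{-1}\cdot(u\cdot y)$.

\begin{proposition}\label{prop:tangent}
There is a Lie algebra morphism $A:\g\to\h/\h_1$ such that, for every bounded sequence $(X_i)$,
\begin{equation}\label{eq:tangent}
D\big((X_i)\big)=A\big(\ulim(X_i)_{0,1}\big)\pmod{\h_1}\;.
\end{equation}
If $x\in\g_\alpha$, then $Ax$ has no component of weight less than $\alpha$. In particular $A\g_1=0$.
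\end{proposition}

\begin{proof}
Since the pair is good, the class of $D((X_i))$ modulo $\h_1$ depends only on the sequence of total increments $x_i=(X_i)_{0,1}$. Denote it by $a((x_i))$. Every bounded sequence in $\g$ occurs, as one sees by taking lines. Running one line on $[0,\frac12]$ and another on $[\frac12,1]$, we see from~\ref{D2} that $a$ is a group morphism on bounded sequences.

If $\ulim x_i=0$, then $m\,a((x_i))=a((mx_i))$ is bounded in $m$ by~\ref{D1}, so $a((x_i))=0$. Thus $a((x_i))=A(\ulim x_i)$ for a group morphism $A$. By~\ref{D1}, $A$ is bounded near $0$, and as $A(x/m)=A(x)/m$, it is continuous. In exponential coordinates, a continuous group morphism is a Lie algebra morphism. This proves~\eqref{eq:tangent}, and shows that the operator norm of $A$ is bounded in terms of $b^*_1(t)$.

For each $k$, the time $t$ and the sequence $n_i-k$ are also good. They yield a morphism $A^{(k)}$, with norm bounded uniformly in $k$. Let $I_i=J_{n_i-k}(t)$, and let $X_i$ be constant outside $J_{n_i}(t)$ with rescaled restriction $L_x$ to that interval. The sequence $(X_i^{I_i})$ is bounded and has total increments $\delta_{2^{-k}}x$. Applying~\eqref{eq:tangent} at both scales and using locality, we get
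\[
A^{(k)}\delta_{2^{-k}}x=u_k\cdot(\delta_{2^{-k}}Ax)\cdot(-u_k)\pmod{\h_1}\;.
\]
Here $u_k$ is the limit of the increments of $\Phi_{I_i}0$ from time $0$ to the time corresponding to the left endpoint of $J_{n_i}(t)$, so that $\ga{u_k}\leq b^*_1(t)$. Conjugation by $-u_k$ is thus a linear map with norm bounded uniformly in $k$. For $x\in\g_\alpha$ it follows that $|(Ax)_\beta|\leq C2^{k(\beta-\alpha)}|x|$ for all $k$, whence $(Ax)_\beta=0$ for $\beta<\alpha$.
\end{proof}

Define a graded linear map $A_0:\g_<\to\h_<$ by $A_0x=(Ax)_\alpha$ for $x\in\g_\alpha$. By Proposition~\ref{prop:tangent},
\begin{equation}\label{eq:subcritical}
A_0[x,y]=[A_0x,A_0y]\qquad\text{for }x\in\g_\alpha,\ y\in\g_\beta,\ \alpha+\beta<1\;.
\end{equation}

\subsection{Relations of weight one}
At the critical weight, paths of bounded norm can accumulate unbounded area over many scales. This is classical, and is exploited in~\cite{CF26} through the L\'evy C curve. Our difficulty is that $\Phi$ may add an unknown contribution to every line segment. We cancel these contributions by comparing two families of polygons built from the same segments.

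\begin{lemma}\label{lem:critical}
Let $x_j\in\g_{\alpha_j}$ and $y_j\in\g_{1-\alpha_j}$, where $0<\alpha_j<1$ and $1\leq j\leq r$. If $\sum_j[x_j,y_j]=0$, then $w=\sum_j[A_0x_j,A_0y_j]$ is zero.
\end{lemma}

\begin{proof}
A \emph{polygon} is a path which, on each interval of a finite partition, has the form $Q_{s,t}=(t-s)v$ with a velocity $v\in\g_<$. Its \emph{sides} are its increments $q_1,\ldots,q_l$ over these intervals $I_1,\ldots,I_l$. Regard $A$ as a linear map into $\h_<$, and put
\[
A[Q]=Aq_1\cdot\ldots\cdot Aq_l\in\h\;.
\]
This does not change when the partition is refined.

By~\eqref{eq:tangent}, the value of $D$ on the path which is linear on $I$ with increment $q$, and constant elsewhere, is $Aq+c(I,q)$ for some $c(I,q)\in\h_1$. As $\h_1$ is central,~\ref{D2} gives
\begin{equation}\label{eq:polygon}
D(Q)=A[Q]+\sum_{j=1}^lc(I_j,q_j)\;.
\end{equation}
Consider families of eight polygons $Q^{\pm,\sigma}$, $\sigma\in\mathbb Z/4$, with a common partition. Call a family \emph{balanced} if, on each interval of the partition, the four velocities of the $Q^{+,\sigma}$ are a permutation of those of the $Q^{-,\sigma}$. For a balanced family the terms $c(I,q)$ in~\eqref{eq:polygon} cancel, leaving
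\begin{equation}\label{eq:balanced}
\sum_\sigma\big(D(Q^{+,\sigma})-D(Q^{-,\sigma})\big)=\sum_\sigma\big(A[Q^{+,\sigma}]-A[Q^{-,\sigma}]\big)\;.
\end{equation}

\emph{A basic family.} Let $P^{\pm,\sigma}$ have $4r$ sides of equal duration, the $j$-th group of four being the cyclic shift by $\sigma$ of
\[
(x_j,\ \pm y_j,\ -x_j,\ \mp y_j)\;.
\]
This family is balanced. Since $[x_j,y_j]$ is central, the product of the $j$-th group is $\pm[x_j,y_j]$ for every $\sigma$. Hence each $P^{\pm,\sigma}$ has total increment $0$. By the last part of Proposition~\ref{prop:tangent}, $[Ax_j,Ay_j]=[A_0x_j,A_0y_j]\in\h_1$. The same computation in $\h$ therefore gives
\[
A[\delta_\lambda P^{\pm,\sigma}]=\pm\lambda w\;.
\]
Let $h>0$ bound the H\"older norms of these eight loops.

\emph{Insertion.} Let $Q$ be a polygon and let $P$ be one of the eight loops. Define a polygon $Q_n$ as follows. On the first half of each interval $[j/n,(j+1)/n]$, it runs at double speed through the part of $Q$ on that interval. On the second half, it runs through $\delta_{1/n}P$, reparametrised affinely. We claim that
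\begin{equation}\label{eq:insertion}
\limsup_{n\to\infty}\|Q_n\|_{\Hol}\leq\max\{3Kh,\ \|Q\|_{\Hol}\}\;.
\end{equation}
Indeed, $(Q_n)_{s,t}=u\cdot Q_{s',t'}\cdot v$, where $0\leq t'-s'\leq2(t-s)$, and where $u,v$ are increments of inserted loops with $\ga u+\ga v\leq2h(t-s)$. The velocities of $Q$ lie in $\g_<$, so $\ga{Q_{s',t'}}=o(t'-s')$ uniformly as $t'-s'\to0$. Hence there is $\eta>0$, independent of $n$, such that $\ga{(Q_n)_{s,t}}\leq3Kh(t-s)$ for $t-s\leq\eta$. For $t-s\geq\eta$ we use that $Q_n\to Q$ uniformly. This proves~\eqref{eq:insertion}.

\emph{Conclusion.} Suppose that $Q^{\pm,\sigma}$ is a balanced family with H\"older norms less than $4Kh$ and with $A[Q^{\pm,\sigma}]=\pm mw$. Constant paths form such a family for $m=0$. Insert $P^{\pm,\sigma}$ into $Q^{\pm,\sigma}$, using the same large $n$ for all eight polygons. The new family is balanced, and by~\eqref{eq:insertion} its norms are still less than $4Kh$. Each of the $n$ inserted loops contributes the central factor $\pm w/n$ to $A[\,\cdot\,]$, so $m$ has increased by one.

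Such a family thus exists for every $m$. The right-hand side of~\eqref{eq:balanced} is then $8mw$, while the left-hand side is bounded in $m$ by~\ref{D1}. Therefore $w=0$.
\end{proof}

By~\eqref{eq:subcritical} and Lemma~\ref{lem:critical}, the rule $A_0\sum_j[x_j,y_j]=\sum_j[A_0x_j,A_0y_j]$ extends $A_0$ to a graded Lie algebra morphism $A_0:\g^\circ\to\h^\circ$.

\section{Rough paths are geometric exactly when the Lie algebra is free}\label{sec:main}

We first compare two arbitrary spaces of rough paths.

\begin{proposition}\label{prop:rigid}
Let $\g$ and $\h$ be graded Lie algebras.
\begin{enumerate}[label=(\alph*)]
\item If there are local maps $\Phi:\Omega(\g)\to\Omega(\h)$ and $\Theta:\Omega(\h)\to\Omega(\g)$ with $\Theta\Phi=\mathrm{id}$, then there are graded morphisms $\g^\circ\to\h^\circ\to\g^\circ$ whose composition is the identity.
\item If there is a local bijection $\Omega(\g)\to\Omega(\h)$, then its inverse is local and $\g^\circ\simeq\h^\circ$. In particular $\g\simeq\h$ if $\g_1$ and $\h_1$ vanish.
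\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose a pair which is good for both maps. Let $(A,z)$ and $(A',z')$ be the resulting data for $\Phi$ and $\Theta$. Apply~\eqref{eq:tangent} to the constant sequence $L_x$, and then to the bounded sequence $(\Phi_iL_x)$. Since $\Theta_i\Phi_i=\mathrm{id}$ and $A'\h_1=0$, we obtain
\[
x=A'(Ax\cdot z)\cdot z'=(A'Ax)\cdot(A'z)\cdot z'\pmod{\g_1}\;.
\]
The case $x=0$ shows that $(A'z)\cdot z'=0$ modulo $\g_1$, so $A'Ax=x$ modulo $\g_1$. Neither map lowers weights, and hence $A'_0A_0$ is the identity on $\g_<$. Being a morphism, it is the identity on $\g^\circ$.

(b) Let $\Phi$ be the bijection, and suppose that $\Phi X$ and $\Phi X'$ have the same increments in $J$. Let $X''$ follow $X'$ in $J$, and $X$ before and after $J$. Locality gives $\Phi X''=\Phi X$, so $X''=X$. Thus $X$ and $X'$ have the same increments in $J$, and $\Phi^{-1}$ is local. Part (a) now gives injective graded morphisms in both directions between $\g^\circ$ and $\h^\circ$, and these are bijective by dimension.
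\end{proof}

\begin{theorem}\label{thm:main}
Let $\g$ be a graded Lie algebra. In both the variation and the H\"older setting, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\g$ is free.
\item For some $W$, there is a local bijection from $\Omega(\g)$ onto the space $\Omega(\f(W))$ of weakly geometric $\Pi$-rough paths over $W$.
\item For some $W$, there are local maps $\Phi:\Omega(\g)\to\Omega(\f(W))$ and $\Theta:\Omega(\f(W))\to\Omega(\g)$ with $\Theta\Phi=\mathrm{id}$.
\end{enumerate}
Moreover, every $W$ as in (c) satisfies
\begin{equation}\label{eq:count}
\dim W_\alpha\geq\dim\big(\g/[\g,\g]\big)_\alpha\qquad\text{for all }\alpha<1\;,
\end{equation}
and equality holds for every $W$ as in (b).
\end{theorem}

\begin{proof}
A graded isomorphism $\g\to\f(W)$, applied to each increment, is a local bijection. This is the argument of~\cite{BC19}, and it shows that (a) implies (b). Part (b) of Proposition~\ref{prop:rigid} shows that (b) implies (c). Part (a) of that proposition and Lemma~\ref{lem:retract} show that (c) implies (a).

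Under (c), the surjective morphism $\f(W_<)\to\g^\circ$ induces a surjection on abelianisations, which gives~\eqref{eq:count}. Under (b) it is an isomorphism.
\end{proof}

\begin{remark}\label{rem:optimal}
For branched rough paths, (a) is the Foissy--Chapoton theorem and (b) is the isomorphism of~\cite{BC19}, which attains equality in~\eqref{eq:count}. No local encoding as in (c) can therefore use fewer components of any weight $\alpha<1$. Mixed regularity is also unavoidable when $p>2$. In that case the symmetric combinations of two-vertex trees survive in $\g/[\g,\g]$, so $W_{2/p}\neq0$.
\end{remark}

We record two further consequences. The first shows that the Lyons--Victoir extension cannot be made local.

\begin{corollary}\label{cor:nolift}
Let $d\geq2$ and $p\geq2$. There is no local map which lifts every continuous path of finite $p$-variation in $\R^d$ to a weakly geometric $p$-rough path. The same holds for $1/p$-H\"older paths and $1/p$-H\"older lifts.
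\end{corollary}

\begin{proof}
The abelian Lie algebra $\R^d$, placed in weight $1/p\leq\frac12$, is not free. A local lift $\Phi$ and the projection $\Theta$ to the first level would contradict Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:covariant}
Suppose that $\h_1=0$, and that $\Phi:\Omega(\g)\to\Omega(\h)$ satisfies $(\Phi X)^J=\Phi(X^J)$ for all $X$ and $J$. Then $(\Phi X)_{s,t}=AX_{s,t}$ for a graded Lie algebra morphism $A:\g\to\h$.
\end{corollary}

\begin{proof}
The map $\Phi$ is local and $\Phi_J=\Phi$, so~\eqref{eq:tangent} reads $(\Phi X)_{0,1}=AX_{0,1}\cdot z$. We have $(\Phi0)_{s,t}=\delta_{t-s}z$. Hence $z=2\delta_{1/2}z$, which forces $z=0$ and $\Phi0=0$. Replacing $X$ by the path which follows $X$ on $[s,t]$ and is constant elsewhere, we find $(\Phi X)_{s,t}=AX_{s,t}$. The hypothesis now says that $A$ commutes with dilations, so $A$ is graded.
\end{proof}

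In particular, for non-integer $p$, every bijection with this symmetry between the two spaces of~\cite{BC19} comes from a choice of homogeneous free generators of the truncated Lie algebra of trees.

\section{Branched rough paths over a Banach space}\label{sec:Banach}

In this section $V$ is a real Banach space, and $\hat\otimes$ is the completed projective tensor product.

\subsection{The GL algebra over $V$}
Let $F$ be a finite-dimensional representation of the symmetric group $S_n$, with an invariant norm. Let $F[V]$ be the quotient of $F\hat\otimes V^{\hat\otimes n}$ by the closed span of the vectors $\sigma x-x$, $\sigma\in S_n$. An equivariant linear map $\mu:F\to F'$ induces a map $\mu[V]$ with
\begin{equation}\label{eq:functor}
\|\mu[V]\|\leq\|\mu\|\;.
\end{equation}
This construction respects sums and compositions, and commutes with the maps induced by bounded operators $V\to V'$. Since every subrepresentation has an invariant complement, it also preserves kernels and images.

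For representations $F$ of $S_m$ and $F'$ of $S_n$, let $F\boxtimes F'$ be the induced representation of $S_{m+n}$, normed as an $\ell^1$-sum of copies of $F\hat\otimes F'$. Then
\begin{equation}\label{eq:box}
(F\boxtimes F')[V]=F[V]\,\hat\otimes\,F'[V]
\end{equation}
isometrically, both sides being the quotient of $F\hat\otimes F'\hat\otimes V^{\hat\otimes(m+n)}$ by the action of $S_m\times S_n$.

Let $\HH(n)$ be the span of the rooted forests on the vertex set $\{1,\ldots,n\}$, with the $\ell^1$ norm, and let $\BB(n)$ be the span of the trees. The Grossman--Larson product $\sigma\star\tau$ is the sum over all ways in which each tree of $\sigma$ is either left as a component or attached by its root to a vertex of $\tau$. It defines equivariant maps $\HH(m)\boxtimes\HH(n)\to\HH(m+n)$, and hence a product on
\[
\HH^*=\prod_{n\geq0}\HH(n)[V]\;.
\]
This is the algebra of~\cite{CW16} for the projective norms. We write $\pi^n$ for the projection to degree $n$ and $\HH^N$ for the quotient by degrees above $N$. The trees $\BB^N=\bigoplus_{n=1}^N\BB(n)[V]$ form the closed Lie algebra of primitive elements, and $\GG^N=\exp\BB^N$ is the truncated Butcher group.

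A \emph{branched $p$-rough path over $V$} is a continuous multiplicative map $X:\triangle\to\GG^N$ such that $|\pi^nX_{s,t}|\leq\omega(s,t)^{n/p}$ for $1\leq n\leq N$ and some control $\omega$.

\subsection{The isomorphism}
We use the following form of the theorem of Foissy and Chapoton.

\begin{theorem}[\cite{Foi02,Cha10}]\label{thm:FC}
For $V=\R^d$, the Lie algebra $\bigoplus_n\BB(n)[V]$ is freely generated by a graded subspace, and $\bigoplus_n\HH(n)[V]$ is the free associative algebra on that subspace.
\end{theorem}

Any graded complement of the derived algebra can serve as this subspace, because it generates the Lie algebra and has the right dimension in each degree.

Give $\BB(n)$ the inner product in which the trees are orthonormal. Let $B(n)\subset\BB(n)$ be the orthogonal complement of the images of the commutator maps $\BB(m)\boxtimes\BB(n-m)\to\BB(n)$, $0<m<n$. It is invariant under $S_n$. Set
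\[
T(n)=\bigoplus_{r_1+\ldots+r_m=n}B(r_1)\boxtimes\ldots\boxtimes B(r_m)\;,
\]
normed as an $\ell^1$-sum, and let $\mu_n:T(n)\to\HH(n)$ be given by the product $\star$.

\begin{lemma}\label{lem:mu}
The equivariant map $\mu_n$ is bijective.
\end{lemma}

\begin{proof}
Take $V=\R^n$. Then $\bigoplus_rB(r)[V]$ is a graded complement of the derived algebra, so $\mu_n[V]$ is bijective by Theorem~\ref{thm:FC}. Each space $F[\R^n]$ is graded by the number of occurrences of each basis vector of $\R^n$. The part in which every basis vector occurs once is a copy of $F$, and on this part $\mu_n[V]$ is $\mu_n$.
\end{proof}

Write $B^r=B(r)[V]$. Thus $B^1=V$ and $B^2$ is the symmetric square of $V$. By~\eqref{eq:box}, $\prod_nT(n)[V]$ is the algebra of tensor series in $B^1,B^2,\ldots$, where $B^r$ has degree $r$. We define
\[
\Psi=\prod_n\mu_n^{-1}[V]:\HH^*\to\prod_nT(n)[V]\;.
\]
Let $W=B^1\oplus\ldots\oplus B^N$, with the $\ell^1$ norm, and let $\Pi=(p,p/2,\ldots,p/N)$. The quotient of $\prod_nT(n)[V]$ by degrees above $N$ is the algebra in which $\Pi$-rough paths over $W$ take values. The weakly geometric ones take values in the exponential $G^\Pi(W)$ of the closed Lie subalgebra generated by $W$.

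An \emph{extension} of a rough path $X$ is a multiplicative map $S(X)$ into the untruncated algebra which agrees with $X$ up to degree $N$ and satisfies $\pi^nS(X)_{s,t}=O(\omega(s,t)^{n/p})$ for each $n$. Every $\Pi$-rough path over $W$ has an extension with values in the tensor series over $W$~\cite[Thm.~2.6]{Gyu16}.

\begin{theorem}\label{thm:Banach}
Let $V$ be a Banach space and $p\geq1$.
\begin{enumerate}[label=(\alph*)]
\item $\Psi$ is a graded algebra isomorphism which commutes with bounded linear maps of $V$. Its truncation maps $\GG^N$ onto $G^\Pi(W)$.
\item There are constants $C_n$, independent of $V$, such that for all $x\in\HH^*$
\[
C_n^{-1}|\pi^nx|\leq|\pi^n\Psi x|\leq C_n|\pi^nx|\;.
\]
\item The map $X\mapsto\bar X=\Psi X$ is a local bijection from branched $p$-rough paths over $V$ onto weakly geometric $\Pi$-rough paths over $W$. It is bi-Lipschitz for the inhomogeneous variation metrics, with constants depending only on $p$.
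\item Every branched $p$-rough path $X$ has a unique extension, and $\Psi S(X)=S(\bar X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) follows from Lemma~\ref{lem:mu} and~\eqref{eq:functor}, with $C_n=\max\{\|\mu_n\|,\|\mu_n^{-1}\|\}$.

For (a), note that $\Psi^{-1}(b_1\otimes\ldots\otimes b_m)=b_1\star\ldots\star b_m$, so $\Psi$ is multiplicative by density. It commutes with maps of $V$ by construction. By the definition of $B(n)$ and induction on $n$, a tree with a vector of $V$ at each vertex belongs to the Lie algebra generated by the $B^r$. Such trees span a dense subspace of $\BB^N$. Hence $\BB^N$ is the closed Lie subalgebra generated by $W$, and exponentiating gives (a).

Part (c) follows by applying (a) and (b) to the increments of rough paths and to their differences. For (d), parts (a) and (b) show that $\Psi^{-1}S(\bar X)$ is an extension of $X$. If two extensions agree below degree $n>N$, their difference in degree $n$ is additive and of order $\omega^{n/p}$. Since $n/p>1$, it vanishes.
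\end{proof}

\begin{remark}
Part (b) fails for the generators used in~\cite[Sec.~6]{BC19}. For Euclidean $V=\R^d$, the space $\BB(2)[V]$ consists of matrices with the trace norm, and those generators span the triangular matrices. The projection onto them along the antisymmetric matrices sends the matrix of ones, which has norm $d$, to a matrix with norm of order $d\log d$.
\end{remark}

\subsection{Signatures}
A path $x$ is \emph{tree-like} if $x=\psi\circ\phi$, where $\phi$ is a continuous loop in an $\R$-tree and $\psi$ is any map on that tree. By~\cite[Thm.~1.1]{BGLY16}, a weakly geometric $p$-rough path over a Banach space with projective tensor norms is tree-like if and only if its signature is trivial.

\begin{corollary}\label{cor:unique}
A branched $p$-rough path $X$ over a Banach space satisfies $S(X)_{0,1}=\1$ if and only if $X_{0,\cdot}$ is tree-like.
\end{corollary}

\begin{proof}
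For $g\in\GG^N$, let $\EE(g)$ be the exponential in $\HH^*$ of $\log g\in\BB^N$, so that $\EE(g^{-1})=\EE(g)^{-1}$. The difference $S(X)_{u,v}-\EE(X_{u,v})$ vanishes up to degree $N$ and is $O(\omega(u,v)^{n/p})$ in each degree $n>N$. Telescoping and induction on the degree give
\begin{equation}\label{eq:product}
S(X)_{s,t}=\lim_{|\PP|\to0}\prod_{[u,v]\in\PP}\EE(X_{u,v})
\end{equation}
in each degree, where $\PP$ ranges over partitions of $[s,t]$.

Let $Y$ be the truncation of $S(\bar X)$ to tensors of length at most $N$ over $W$. By~\eqref{eq:product}, $Y$ takes values in the exponential of the closed Lie algebra generated by $W$. A tensor of length $m$ has degree between $m$ and $mN$, so $Y$ is a weakly geometric $p$-rough path over $W$ whose extension is $S(\bar X)$. If $S(X)_{0,1}=\1$, then $Y_{0,\cdot}$ is tree-like. So is $X_{0,\cdot}$, since $X_{0,t}$ is a function of $Y_{0,t}$.

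Conversely, suppose that $X_{0,\cdot}=\psi\circ\phi$. Given a partition, let $F$ be the finite set formed by the images of its points under $\phi$ and the branch points of the subtree they span. As in~\cite[Sec.~3.3]{BGLY16}, add to the partition the successive times at which $\phi$ reaches a point of $F$ other than the last one visited. There are finitely many such times, by uniform continuity. Along the refined partition, $\phi$ performs a closed walk on a finite tree with vertex set $F$, each step staying put or moving to a neighbour. A step from $a$ to $b$ contributes $\EE(\psi(a)^{-1}\star\psi(b))$ to the product in~\eqref{eq:product}. A closed walk on a tree reduces to the trivial walk by cancelling opposite steps, so this product is $\1$. The mesh can be taken arbitrarily small, and thus $S(X)_{0,1}=\1$.
\end{proof}

Let $G(W)$ be the group of group-like tensor series over $W$ with infinite radius of convergence, topologised as in~\cite{CL16}. It contains $\Psi S(X)_{0,1}$, by the factorial decay of the signature of the path $Y$ above. A bounded linear map $M$ from $W$ to the anti-Hermitian matrices of any size extends to a unitary representation of $G(W)$.

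\begin{corollary}\label{cor:Fourier}
Suppose that $V$ is separable and has the approximation property. Then a Borel probability measure $\nu$ on $G(W)$ is determined by the Fourier transform $M\mapsto\int M(g)\,\nu(\mathrm dg)$. In particular, this transform determines the law of a random branched signature.
\end{corollary}

\begin{proof}
The group $G(W)$ is Polish. By the Stone--Weierstrass argument of~\cite[Sec.~4]{CL16}, it suffices to show that the representations $M$ separate its points. For finite-dimensional $W$ this is~\cite[Thm.~4.8]{CL16}.

By the approximation property, the functionals $\lambda_1\otimes\ldots\otimes\lambda_n$, with $\lambda_j$ in the dual of $V$, separate the points of $V^{\hat\otimes n}$ (apply~\cite[Prop.~4.6]{Rya02} inductively). Averaging over $S_n$ identifies $T(n)[V]$ with a subspace of $T(n)\hat\otimes V^{\hat\otimes n}$. Two elements of $G(W)$ which differ in degree $n$ therefore have different images under the morphism induced by a suitable map $(\lambda_1,\ldots,\lambda_n):V\to\R^n$. This morphism extends a bounded map from $W$ to a finite-dimensional space, so the finite-dimensional case applies.
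\end{proof}

\section{Example: multi-index rough paths}\label{sec:example}

Multi-index rough paths~\cite{Lin23,BBH25} drive~\eqref{eq:RDE} when $Y$ is scalar. Their Hopf algebra is the enveloping algebra of the Lie algebra underlying the free Novikov algebra, which has the following description~\cite{DL02,BD23}. In degree $n$, it is spanned by the monomials of degree $n$ in commuting variables $f_i,f_i',f_i'',\ldots$, $1\leq i\leq d$, which carry $n-1$ derivatives in total. The bracket is $[u,v]=uv'-u'v$. Let $\n^{d,p}$ be its quotient by degrees above $p$, where degree $n$ has weight $n/p$.

Bruned--Hou--Laubie--Zhu~\cite{BHLZ26} showed that the Hopf algebra of multi-indices has no $1$-cocycle which is non-zero on the unit, and this rules out freeness of the untruncated algebra. Theorem~\ref{thm:main} allows us to pass from algebra to the rough paths themselves, with an exact threshold.

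\begin{theorem}\label{thm:multi}
Multi-index $p$-rough paths over $\R^d$ admit a local bijection onto a space of weakly geometric $\Pi$-rough paths if and only if $p<4$, or $d=1$ and $p<5$. Outside this range they admit no local encoding as in Theorem~\ref{thm:main}(c). The same holds in $1/p$-H\"older regularity.
\end{theorem}

\begin{proof}
We must determine when $\n^{d,p}$ is free.

\emph{Failure of freeness.} Substitute for $f_i$ the function $y\mapsto\lambda_iy$. An element of degree $n$ becomes $y\mapsto P(\lambda)y$, and every homogeneous polynomial $P$ of degree $n$ occurs. Linear vector fields on the line commute, so brackets are sent to zero. A graded generating space therefore has dimension at least $\binom{n+d-1}{n}$ in each degree $n\leq p$.

Let $d=1$ and $p\geq5$. A free Lie algebra with at least one generator in each degree up to $5$ has dimension at least $6$ in degree $5$. Indeed, it contains a non-zero Lie monomial of each of the types
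\[
(5),\quad(4,1),\quad(3,2),\quad(3,1,1),\quad(2,2,1),\quad(2,1,1,1)\;.
\]
In $\n^{1,p}$ this dimension is the number of partitions of $4$, which is $5$.

Let $d=2$ and $p\geq4$. A free Lie algebra with at least $2,3,4,5$ generators in degrees $1,2,3,4$ has dimension at least
\[
5+8+3+12+3=31
\]
in degree $4$. The terms count the types $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ and $(1,1,1,1)$. In $\n^{2,p}$, the three derivatives in a monomial of degree $4$ are distributed as $(3,0,0,0)$, $(2,1,0,0)$ or $(1,1,1,0)$. The dimension is therefore $8+12+8=28$.

Neither algebra is free. For $d>2$ and $p\geq4$, setting $f_3,\ldots,f_d$ to zero retracts $\n^{d,p}$ onto $\n^{2,p}$, so $\n^{d,p}$ is not free by Lemma~\ref{lem:retract}.

\emph{Freeness below the threshold.} We choose generators degree by degree, as a complement of the brackets, and check that their brackets satisfy no relation. In degree $2$, the elements $[f_i,f_j]$ with $i<j$ are independent, and the elements $(f_if_j)'$ with $i\leq j$ form a basis of a complement.

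In degree $3$ it suffices, by polarisation, to consider the part which is multilinear in $f_1,f_2,f_3$. For $\{i,j,k\}=\{1,2,3\}$ put $a_i=f_i''f_jf_k$ and $b_i=f_if_j'f_k'$. Then
\begin{align*}
[f_i,[f_j,f_k]]&=(a_k+b_k)-(a_j+b_j)\;,\\
[f_i,(f_jf_k)']&=a_j+a_k+2b_i-b_j-b_k\;.
\end{align*}
The elements in the first line span a space of dimension $2$, as in the free Lie algebra. In this space $a_i$ and $b_i$ always have equal coefficients. In $\sum_ic_i[f_i,(f_jf_k)']$ their coefficients are $s-c_i$ and $3c_i-s$, where $s=c_1+c_2+c_3$. These agree for all $i$ only if $c_i=s/2$ for all $i$, which forces $c=0$. Hence there is no relation in degree $3$, and $\n^{d,p}$ is free for $p<4$.

Finally, let $d=1$ and $f=f_1$. Since $[f,ff']=f^2f''$, we may take $f$, $ff'$ and $f(f')^2$ as generators up to degree $3$. The two brackets of degree $4$ are
\[
[f,[f,ff']]=f^3f'''+f^2f'f''\;,\qquad[f,f(f')^2]=2f^2f'f''\;.
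\]
They are independent, so $\n^{1,p}$ is free for $p<5$.
\end{proof}

\appendix
\section{Symbolic index}

\begin{center}
\begin{tabular}{lll}
\hline
Symbol & Meaning & Section\\
\hline
$\g_<$, $\g^\circ$ & Weights below one, and the subalgebra they generate & 2.2\\
$\ga x$, $\delta_\lambda$ & Homogeneous gauge and dilations & 2.2\\
$\Omega(\g)$ & Rough paths with values in $\g$ & 2.2\\
$\f(W)$ & Truncated free Lie algebra on $W$ & 2.3\\
$X^J$, $\Phi_J$ & Rescaled restrictions to an interval $J$ & 3\\
$b_M$, $e_{M,\ell}$ & Size of $\Phi_J$, and its oscillation at fixed total increment & 3.1\\
$D$, $A$, $A_0$ & Blow-up of $\Phi$, tangent morphism, its graded part & 3.2\\
$F[V]$ & Representation of $S_n$ decorated by $V$ & 5.1\\
$B(n)$, $\Psi$ & Equivariant generators and the isomorphism & 5.2\\
$\n^{d,p}$ & Truncated Lie algebra of multi-indices & 6\\
\hline
\end{tabular}
\end{center}

\end{document}
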